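\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Jbf}{\mathbf{J}}
\newcommand{\Wbf}{\mathbf{W}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Rr}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Liquid crystal flow with partially free boundary]{A Short Proof of Global Existence for the Two Dimensional Nematic Liquid Crystal Flow with Partially Free Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

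\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sire, Wu and Zhou on existence, uniqueness and partial regularity for the planar nematic liquid crystal flow with partially free boundary, and we correct three points in its statement. Local existence, uniqueness and smoothness all come from one pair of linear energy inequalities. The pressure is never estimated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\RR^2$ be a bounded connected domain with smooth boundary. We study the system
\begin{equation}\label{LCF}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla P=-\nabla\cdot\big(\nabla d\odot\nabla d-\frac12|\nabla d|^2\mathbb I_2\big)\\
\nabla\cdot u=0\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d
\end{cases}
\quad\text{in }\Omega\times(0,T)
\end{equation}
for a velocity $u\in\RR^2$, a pressure $P$ and a director $d\in\Sph\subset\RR^3$. Here $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and the physical constants have been set to one.

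Lin \cite{Lin} introduced \eqref{LCF} as a model case of the Ericksen--Leslie equations. Global weak solutions with finitely many singular times, like those of Struwe \cite{Struwe} for the harmonic map flow, were constructed by Lin, Lin and Wang \cite{LLW} for Dirichlet data and by Hong \cite{Hong} in the plane. Uniqueness is due to Lin and Wang \cite{LW}. See \cite{LTX,BDR} for more general models.

Our boundary conditions are those of Lin, Sire, Wei and Zhou \cite{LSWZ}. With $n$ the outer unit normal and $\DD u=\frac12(\nabla u+\nabla u^T)$, they read
\begin{equation}\label{PFB}
\begin{cases}
u\cdot n=(\DD u\,n)\cdot n^\perp=0\\
\partial_nd_1=\partial_nd_2=d_3=0
\end{cases}
\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
Sire, Wu and Zhou \cite{SWZ} extended the theory of \cite{LLW,LW} to \eqref{LCF}--\eqref{PFB}. Their proof combines interior and boundary $\epsilon$-regularity, pressure estimates, Schauder theory, smooth approximation of the data, a local energy inequality for $(u,d)$, and $L^p$--$L^q$ semigroup bounds. We give a proof that needs none of these.

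Set
\begin{align*}
\Lbf&=\{u\in L^2(\Omega,\RR^2):\nabla\cdot u=0,\ u\cdot n=0\text{ on }\partial\Omega\},&\Hbf&=\Lbf\cap H^1(\Omega,\RR^2),\\
\Wbf&=\{d\in H^1(\Omega,\RR^3):d_3=0\text{ on }\partial\Omega\},&\Jbf&=\{d\in\Wbf:|d|=1\text{ a.e.}\}.
\end{align*}
The remaining conditions in \eqref{PFB} are natural ones and are encoded in the weak formulation. The initial data are always
\begin{equation}\label{IC}
(u,d)|_{t=0}=(u_0,d_0)\in\Lbf\times\Jbf.
\end{equation}

\begin{definition}[Weak solution]\label{def}
A pair $u\in L^\infty(0,T;\Lbf)\cap L^2(0,T;\Hbf)$, $d\in L^2(0,T;\Jbf)$ is a weak solution of \eqref{LCF}--\eqref{IC} on $[0,T]$ if, for all $\varphi\in\Hbf$ and $\phi\in\Wbf$ that are smooth on $\overline\Omega$, and for a.e.\ $t$,
\begin{align*}
\int_\Omega(u(t)-u_0)\cdot\varphi+\int_0^t\!\!\int_\Omega2\DD u:\DD\varphi&=\int_0^t\!\!\int_\Omega(u\otimes u+\nabla d\odot\nabla d):\nabla\varphi,\\
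\int_\Omega(d(t)-d_0)\cdot\phi+\int_0^t\!\!\int_\Omega\nabla d:\nabla\phi&=\int_0^t\!\!\int_\Omega(|\nabla d|^2d-u\cdot\nabla d)\cdot\phi.
\end{align*}
It is global if this holds for every $T<\infty$.
\end{definition}

The first result is \cite[Theorem 1.2]{SWZ}, with $C^\infty$ in place of $C^{2,1}_\alpha$ regularity at the boundary.

\begin{theorem}\label{ThmA}
If $(u,d)$ is a weak solution on $[0,T]$ and $d\in L^2(0,T;H^2(\Omega))$, then $(u,d)\in C^\infty(\overline\Omega\times(0,T])$.
\end{theorem}

The main theorem corresponds to \cite[Theorem 1.3]{SWZ}. Let $\Rr=\{v\in\Hbf:\DD v=0\}$ be the space of rigid motions tangent to $\partial\Omega$, and let $u_*$ be the $L^2$-projection of $u_0$ onto $\Rr$. Let $A$ be the Stokes operator for \eqref{PFB}, and put $E_0=\int_\Omega|u_0|^2+|\nabla d_0|^2$.

\begin{theorem}\label{ThmB}
Problem \eqref{LCF}--\eqref{IC} has a global weak solution with $u\in L^\infty(0,\infty;\Lbf)$, $u-u_*\in L^2(0,\infty;\Hbf)$ and $d\in L^\infty(0,\infty;\Jbf)$. It has the following properties.
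\begin{enumerate}
\item There are times $0=T_0<T_1<\dots<T_L<T_{L+1}=\infty$, with $0\le L\le E_0/4\pi$, such that $(u,d)\in C^\infty(\overline\Omega\times(T_i,T_{i+1}))$ for $0\le i\le L$.

\item It is the only global weak solution such that $d\in L^\infty(0,\infty;H^1)$ and, for each $t\ge0$, $d\in L^2(t,t+\delta;H^2)$ for some $\delta>0$.

\item A time $T>0$ is one of $T_1,\dots,T_L$ if and only if
\begin{equation}\label{conc}
\liminf_{t\nearrow T}\max_{x\in\overline\Omega}\int_{\Omega\cap B_r(x)}|\nabla d(\cdot,t)|^2\ge4\pi\qquad\text{for all }r>0.
\end{equation}
The same is true with the integrand $|u|^2+|\nabla d|^2$. For $1\le i\le L$ there are $x_m\to x_0\in\overline\Omega$, $t_m\nearrow T_i$ and $r_m\searrow0$ such that
\[
(u_m,d_m)(x,t)=(r_mu,d)(x_m+r_mx,\,t_m+r_m^2t)
\]
converges to $(0,\omega)$ in $C^\infty_{\rm loc}(D\times(-\infty,0])$. Here $\omega:D\to\Sph$ is a nonconstant smooth harmonic map of finite energy, and either
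\begin{enumerate}
\item $\dist(x_m,\partial\Omega)/r_m\to\infty$ and $D=\RR^2$, or
\item $\dist(x_m,\partial\Omega)/r_m$ is bounded, $D$ is a half plane, and $\omega$ satisfies $\eqref{PFB}_2$ on $\partial D$.
\end{enumerate}

\item Let $0\le i\le L$, $T_i<T<T_{i+1}$ and $v(t)=u(t)-e^{-(t-T_i)A}u(T_i)$. Then
\[
|d_t|+|\nabla^2d|\in L^2(\Omega\times(T_i,T)),\qquad|v_t|+|\nabla^2v|\in L^{4/3}(\Omega\times(T_i,T)).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Smoothness up to the boundary, the bound on $L$, the uniqueness class and the absence of $u$ from \eqref{conc} strengthen the statement in \cite{SWZ}. Three other points of that statement need correction.
\begin{enumerate}
\item It asserts that $u\in L^2(0,\infty;\Hbf)$. By Theorem \ref{ThmB} this is true exactly when $u_*=0$, which is automatic unless $\Omega$ is a disk or an annulus. In the unit disk, $u=x^\perp$, $d=(1,0,0)$ is a stationary counterexample.
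\item It separates (a) from (b) by the ratio $|x_m-x_0|/r_m$. The two criteria agree if $x_0\in\Omega$, and if $x_0\in\partial\Omega$ and this ratio is bounded. But $x_m$ may approach $x_0$ along the boundary, and it is $\dist(x_m,\partial\Omega)/r_m$ that determines the limit domain.
\item It asserts (4) with $u$ in place of $v$. This is false for general data: for $i=0$ the trace theorem would give $u_0\in W^{1/2,4/3}(\Omega)$, and that space does not contain $\Lbf$. By (1) and (4), the assertion for $u$ holds on $(T_i+\epsilon,T)$, and it holds on $(T_i,T)$ exactly when it holds for the Stokes flow of $u(T_i)$. For $i\ge1$ we neither prove nor disprove this last condition.
\end{enumerate}
The results of \cite{SWZ} on the limit $t\to\infty$ are separate theorems and are not treated here.
\end{remark}

The proof starts from the observation that the nonlinearity is bounded by $C|(u,\nabla d)|^2$. The linear problem has two energy inequalities, one derivative apart. The upper one makes a small ball of $L^4_{x,t}$ invariant, and the lower one gives a contraction on it. This solves the problem directly for finite energy data. The same Lipschitz estimate gives uniqueness, and when applied to time translates of a solution it starts the proof of smoothness. At a singular time $u$ stays in $L^4_{x,t}$, so only the energy of $d$ has to be localized, and the pressure does not appear.

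Several ingredients are borrowed. The fixed point in a critical space follows Fujita and Kato \cite{FK}; see \cite{Wang,CHT} for liquid crystals, where the constraint $|d|=1$ is also recovered afterwards. Contracting in a weaker norm is a device of Kato \cite{Kato}. Estimating differences one derivative below the energy is the idea of the uniqueness proof of Li, Titi and Xin \cite{LTX}. Gaining time regularity by difference quotients is standard in semigroup theory \cite{Henry}. Lemma \ref{lem:coercive} adapts the coercivity estimate of Lei, Li and Zhang \cite{LLZ} for maps into a hemisphere, and they also note that only $\nabla d$ can leave $L^4_{x,t}$. The count of singular times is Struwe's \cite{Struwe}, and the reflection of boundary bubbles is as in \cite{LSWZ,SWZ}. Apart from textbook facts on Sobolev spaces and the Laplacian, we quote only the energy of harmonic spheres and, for part (4) alone, a linear estimate for the Stokes system.

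\section{Notations and preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\Omega_T=\Omega\times(0,T)$, and $\lesssim$ for an inequality up to a constant depending on $\Omega$. For a pair $z=(u,d)$ let
\[
z^\sharp=(u,\nabla d),\qquad\tau(d)=\Delta d+|\nabla d|^2d.
\]
We use the inequalities of Korn and Ladyzhenskaya,
\begin{equation}\label{KL}
\|\nabla v\|_2\lesssim\|\DD v\|_2+\|v\|_2,\qquad\|v\|_4^2\lesssim\|v\|_2\|v\|_{H^1}.
\end{equation}
The forms $a(v,\varphi)=\int_\Omega2\DD v:\DD\varphi$ on $\Hbf$ and $b(d,\phi)=\int_\Omega\nabla d:\nabla\phi$ on $\Wbf$ define nonnegative self-adjoint operators $A$ on $\Lbf$ and $B$ on $L^2(\Omega,\RR^3)$. Both have compact resolvent. Their eigenfunctions are smooth by the following classical lemma.

\begin{lemma}[Elliptic regularity]\label{lem:elliptic}
Let $k\ge0$, $1<p\le2$ and $f,g\in W^{k,p}(\Omega)$. Suppose that $v\in\Hbf$ and $d\in\Wbf$ satisfy $a(v,\varphi)=\int f\cdot\varphi$ for all $\varphi\in\Hbf$ and $b(d,\phi)=\int g\cdot\phi$ for all $\phi\in\Wbf$. Then $(v,d)$ satisfies \eqref{PFB}, and
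\[
\|v\|_{W^{k+2,p}}\lesssim\|f\|_{W^{k,p}}+\|v\|_2,\qquad\|\nabla d\|_{W^{k+1,p}}\lesssim\|g\|_{W^{k,p}}+\|\nabla d\|_2.
\]
\end{lemma}

\begin{proof}
Each component of $d$ solves a Neumann or Dirichlet problem for the Laplacian. For $v$ we pass to the vorticity $\zeta=\curl v$, as in \cite{CMR}. If $\kappa$ is the curvature of $\partial\Omega$, integration by parts gives $a(v,\varphi)=\int_\Omega\zeta\curl\varphi-2\int_{\partial\Omega}\kappa\,v\cdot\varphi$ for smooth $\varphi\in\Hbf$. Take $\varphi=\nabla^\perp\psi$ with $\psi=0$ on $\partial\Omega$. This shows that $\zeta$ is the unique very weak solution of
\[
-\Delta\zeta=\curl f\ \text{ in }\Omega,\qquad\zeta=2\kappa\,v\cdot n^\perp\ \text{ on }\partial\Omega.
\]
The last identity is the vorticity form of $(\DD v\,n)\cdot n^\perp=0$. Also $v=\nabla^\perp\Psi$, where $\Delta\Psi=\zeta$ and $\Psi$ is locally constant on $\partial\Omega$. Two applications of the Dirichlet estimates give
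\[
\|v\|_{W^{k+2,p}}\lesssim\|\zeta\|_{W^{k+1,p}}+\|v\|_2\lesssim\|f\|_{W^{k,p}}+\|v\|_{W^{k+1,p}}.
\]
Testing with $v$ gives $\|v\|_{H^1}\lesssim\|f\|_p+\|v\|_2$, and we conclude by induction on $k$.
\end{proof}

Let $\Aa=(A,B)$, and define $Z_0=\Hbf'\times L^2$, $Z_1=\Lbf\times\Wbf$ and $Z_2=\Hbf\times D(B)$, with the norms
\[
\|z\|_{Z_s}^2=\|(1+A)^{(s-1)/2}u\|_2^2+\|(1+B)^{s/2}d\|_2^2.
\]
For $s=1,2$ this norm is equivalent to $\|z^\sharp\|_{H^{s-1}}+\|d\|_2$. For a bounded time interval $I$ put
\[
\Ee(I)=L^2(I;Z_2)\cap H^1(I;Z_0)\subset C(\overline I;Z_1),\qquad[z]_I=\|z^\sharp\|_{L^2(\Omega\times I)}+\|d\|_{L^4(\Omega\times I)}.
\]
A pair $F=(G,g)\in L^2(\Omega)$, with $G$ matrix valued, is regarded as the element of $Z_0$ whose first component is $\varphi\mapsto\int G:\nabla\varphi$. Thus $\|F\|_{Z_0}\lesssim\|F\|_2$, and the system becomes
\begin{equation}\label{abstract}
z_t+\Aa z=N(z),\qquad N(z)=(G(z),g(z))=\big(u\otimes u+\nabla d\odot\nabla d,\ |\nabla d|^2d-u\cdot\nabla d\big).
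\end{equation}
For $z\in Z_2$ and $\varphi\in\Hbf$,
\begin{equation}\label{force}
\int_\Omega G(z):\nabla\varphi=\int_\Omega f(z)\cdot\varphi,\qquad f(z)_i=-u\cdot\nabla u_i-\partial_id\cdot\Delta d.
\end{equation}
Indeed, the boundary term $(u\cdot n)(u\cdot\varphi)+\partial_nd\cdot(\varphi\cdot\nabla d)$ vanishes, because $\partial_nd_1=\partial_nd_2=0$ and $\varphi\cdot\nabla d_3=0$ on $\partial\Omega$.

\begin{lemma}[Two linear estimates]\label{lem:linear}
Let $I=(0,T)$, $z_0\in Z_1$ and $F\in L^2(I;Z_0)$. The problem $z_t+\Aa z=F$, $z(0)=z_0$ has a unique solution in $\Ee(I)$, and
\begin{equation}\label{upper}
\|z\|_{\Ee(I)}+\|z^\sharp\|_{L^4(\Omega_T)}\lesssim\|z_0\|_{Z_1}+\|F\|_{L^2(I;Z_0)}.
\end{equation}
If $F=(G,g)\in L^2(\Omega_T)$, then also
\begin{equation}\label{lower}
[z]_I\lesssim\|z_0\|_{Z_0}+\|F\|_{L^{4/3}(\Omega_T)}.
\end{equation}
The constants depend on $T$ only through an upper bound for $T$.
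\end{lemma}

\begin{proof}
Expand in eigenfunctions. For $s=0,1$,
\[
\frac12\frac d{dt}\|z\|_{Z_s}^2+\|z\|_{Z_{s+1}}^2=\|z\|_{Z_s}^2+\langle F,z\rangle_{Z_s}.
\]
For $s=1$ the last term is at most $\|F\|_{Z_0}\|z\|_{Z_2}$. So Gronwall's inequality bounds $z$ in $L^\infty Z_1\cap L^2Z_2$, and the equation bounds $z_t$ in $L^2Z_0$. The $L^4$ bound follows from \eqref{KL}.

For $s=0$ the last term is $\int_\Omega G:\nabla\xi+g\cdot d$, where $\xi=(1+A)^{-1}u$. By \eqref{KL} and Lemma \ref{lem:elliptic}, $\|\nabla\xi\|_4^2+\|d\|_4^2\lesssim\|z\|_{Z_0}\|z\|_{Z_1}$. Hence $\nabla\xi$ and $d$ are bounded in $L^4(\Omega_T)$ by a multiple of $M=\|z\|_{L^\infty Z_0}+\|z\|_{L^2Z_1}$. Therefore $M^2\lesssim\|z_0\|_{Z_0}^2+\|F\|_{L^{4/3}}M$, which gives \eqref{lower}.
\end{proof}

We call a weak solution with $z^\sharp\in L^4(\Omega\times I)$ an \emph{$L^4$-solution} on $I$. For such a solution $N(z)\in L^2(\Omega\times I)$. Testing with eigenfunctions shows that $z$ is the solution of Lemma \ref{lem:linear} with $F=N(z)$, so $z\in\Ee(I)$. Moreover,
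\begin{equation}\label{H2L4}
\text{a weak solution with }d\in L^2(I;H^2)\text{ is an $L^4$-solution on }I,
\end{equation}
since $|\nabla d|^2=-d\cdot\Delta d$ and $u\in L^4(\Omega\times I)$ by \eqref{KL}.

\begin{remark}\label{rem:dilation}
The constants in \eqref{KL} and in Lemma \ref{lem:elliptic} with $p=2$ can be chosen the same for all dilates $\lambda\Omega$ with $\lambda\ge1$. Indeed, when one rescales the estimate for the derivatives of a given order, the lower order terms on the right only acquire negative powers of $\lambda$. Hence the constants in Lemma \ref{lem:linear} are uniform too. So are the Sobolev inequalities, because these domains satisfy the cone condition with a common cone.
\end{remark}

\section{Regularity of solutions}

Let $\Pi(y)=y/\max(1,|y|)$ for $y\in\RR^3$. Define $\widetilde N$ by replacing $|\nabla d|^2d$ with $|\nabla d|^2\Pi(d)$ in \eqref{abstract}, so that $\widetilde N(z)=N(z)$ when $|d|=1$. The map $\Pi$ is $1$-Lipschitz and $|\Pi|\le1$. With $\rho=|z^\sharp|+|z'^\sharp|$ we therefore have
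\[
|\widetilde N(z)|\lesssim|z^\sharp|^2,\qquad|\widetilde N(z)-\widetilde N(z')|\lesssim\rho\,|z^\sharp-z'^\sharp|+\rho^2|d-d'|.
\]
If $z^\sharp$ and $z'^\sharp$ have norm at most $\epsilon\le1$ in $L^4(\Omega\times I)$, H\"older's inequality gives
\begin{equation}\label{nonlinear}
\|\widetilde N(z)\|_{L^2(\Omega\times I)}\lesssim\epsilon^2,\qquad\|\widetilde N(z)-\widetilde N(z')\|_{L^{4/3}(\Omega\times I)}\lesssim\epsilon\,[z-z']_I.
\end{equation}

\begin{lemma}[Stability]\label{lem:stability}
There is $\epsilon_0>0$ with the following property. If $z,z'$ are $L^4$-solutions on $I=(s,t)$, $t-s\le1$, and $z^\sharp,z'^\sharp$ have norm at most $\epsilon_0$ in $L^4(\Omega\times I)$, then
\[
[z-z']_I\lesssim\|z(s)-z'(s)\|_{Z_0}.
\]
In particular, an $L^4$-solution on any interval is determined by its initial value.
\end{lemma}

\begin{proof}
Apply \eqref{lower} to $z-z'$ and absorb the nonlinear term by \eqref{nonlinear}. For uniqueness, split the interval into finitely many pieces on which the smallness condition holds.
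\end{proof}

\begin{lemma}[A subcritical bound]\label{lem:subcritical}
If $z$ is an $L^4$-solution on $(0,T)$, then $z^\sharp\in C([\delta,T];L^4(\Omega))$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Choose $\ell\le1$ such that $\|z^\sharp\|_{L^4(\Omega\times I)}\le\epsilon_0$ for all intervals $I\subset(0,T)$ of length at most $\ell$. Since $z\in H^1(0,T;Z_0)$, it is differentiable in $Z_0$ at almost every time $s$. For such $s$, apply Lemma \ref{lem:stability} to $z$ and $z(\cdot-h)$ on $I=(s,\min(s+\ell,T))$:
\[
\|z^\sharp-z^\sharp(\cdot-h)\|_{L^2(\Omega\times I)}\lesssim\|z(s)-z(s-h)\|_{Z_0}=O(h).
\]
Thus $\partial_tz^\sharp\in L^2(\Omega\times I)$. Finitely many such intervals cover $[\delta,T)$. By the trace theorem \cite[Chapter 1, Theorem 3.1]{LM} and Sobolev embedding,
\[
z^\sharp\in L^2(\delta,T;H^1)\cap H^1(\delta,T;L^2)\subset C([\delta,T];H^{1/2})\subset C([\delta,T];L^4).\qedhere
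\]
\end{proof}

The next lemma is stated on dilated domains so that it also serves for the blow-up analysis.

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let $\lambda\ge1$, and let $z$ be an $L^4$-solution in $\lambda\Omega\times(0,T)$ with
\[
\sup_t\big(\|z^\sharp\|_2+\|z^\sharp\|_4\big)+\|z_t\|_{L^2(0,T;Z_0)}\le K.
\]
Then $z\in C^\infty(\lambda\overline\Omega\times(0,T])$. Each derivative of $z$ is bounded for $\delta\le t\le T$ by a constant that depends only on its order and on $\delta,T,K,\Omega$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:dilation}, none of the constants below depends on $\lambda$.

\emph{Step 1: Time derivatives.} For $w=(v,e)$ put $\|w\|_X=\|w^\sharp\|_4+\|e\|_\infty$. Then $\|z(t)\|_X\le K+1$, and $N$ is the sum of a bounded bilinear and a bounded trilinear map from $X$ to $L^2$. By \eqref{KL} and $W^{1,4}\subset L^\infty$,
\begin{equation}\label{interp}
\|w\|_X\le C\|w\|_{Z_1}^{1/2}\|w\|_{Z_2}^{1/2}\le C\|w\|_{Z_0}^{1/4}\|w\|_{Z_2}^{3/4}.
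\end{equation}
In particular $\Ee(I)\subset L^4(I;X)$.

We claim that $z^{(j)}=\partial_t^jz$ is bounded in $\Ee(\delta,T)$ for all $j\ge1$ and $\delta>0$. Let $k\ge0$ and assume this for $1\le j\le k$. On every interval $(\delta,T)$ we then have bounds for
\[
z^{(j)}\text{ in }L^4X\ \ (j\le k),\qquad z^{(j)}\text{ in }L^\infty X\ \ (j=0\text{ or }j<k),\qquad z^{(k+1)}\text{ in }L^2Z_0.
\]
Let $D_h$ be the backward difference quotient in time. By the Leibniz rule, $D_h\partial_t^kN(z)$ is a sum of bilinear and trilinear terms. Each has one factor $D_hz^{(j)}$, its other factors are time translates of derivatives $z^{(i)}$, and the orders add up to $k$.

If $j=k$, the other factors are translates of $z$, so the term is bounded in $L^2$ by $C\|D_hz^{(k)}\|_X$. If $j<k$, then $D_hz^{(j)}$ is bounded in $L^4X$ and at most one other factor has order $k$. Such a term is therefore bounded in $L^2L^2$.

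Let $\chi(t)$ be a smooth cutoff that vanishes for $t\le\delta/2$ and equals $1$ for $t\ge\delta$. For $h<\delta/4$, the function $w=\chi D_hz^{(k)}$ belongs to $\Ee(0,T)$, vanishes at $t=0$, and solves
\[
w_t+\Aa w=\chi D_h\partial_t^kN(z)+\chi'D_hz^{(k)}.
\]
By \eqref{upper} and \eqref{interp},
\[
\|w\|_{\Ee}\le C+C\|w\|_{L^2X}\le C+\tfrac12\|w\|_{\Ee}+C\|w\|_{L^2Z_0}.
\]
The last norm is controlled by that of $z^{(k+1)}$ in $L^2Z_0$. Letting $h\to0$ proves the claim for $j=k+1$.

\emph{Step 2: Space derivatives.} Fix $t\in[\delta,T]$ and let $M_{j,k}=\sum_{i\le j}\|\partial_t^iz^\sharp(t)\|_{H^k}$. Step 1 bounds $z^{(j)}(t)$ in $Z_2$ for $j\ge1$, and the equation $\Aa z=N(z)-z_t$ bounds $z^\sharp(t)$ in $H^1$. So $M_{j,1}+\|\partial_t^jd\|_\infty\le C$ for each $j$. By \eqref{force},
\[
a(\partial_t^ju,\varphi)=\int\big(\partial_t^jf(z)-\partial_t^{j+1}u\big)\cdot\varphi,\qquad B\,\partial_t^jd=\partial_t^jg(z)-\partial_t^{j+1}d.
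\]
Since $H^1\subset L^6$, we have $\partial_t^jf(z)\in L^{3/2}$ and $\partial_t^jg(z)\in W^{1,3/2}$. Lemma \ref{lem:elliptic} with $p=3/2$ gives $\partial_t^jz^\sharp\in W^{2,3/2}\subset W^{1,4}$; we use this only qualitatively. The same lemma with $p=2$ now shows that $M_{j,2}$ is finite, and that
\[
M_{j,2}\le C+C\sum_{i\le j}\|\nabla\partial_t^iz^\sharp\|_4\le C+CM_{j,2}^{1/2}.
\]
So $M_{j,2}\le C$. For $k\ge2$, the space $H^k$ is an algebra and multiplies $H^{k-1}$ into itself. Hence the two right sides above are bounded in $H^{k-1}$ and $H^k$ in terms of $M_{j+1,k}$, and Lemma \ref{lem:elliptic} bounds $M_{j,k+1}$. Induction on $k$ and Sobolev embedding finish the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{ThmA}}
By \eqref{H2L4}, $z$ is an $L^4$-solution, and so $z\in\Ee(0,T)$. By Lemma \ref{lem:subcritical}, Lemma \ref{lem:smoothing} applies on $(\delta,T)$ for every $\delta>0$. \qed

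\section{Existence of short time solutions}

\begin{theorem}\label{thm:local}
For every $z_0\in\Lbf\times\Jbf$ there are $T>0$ and an $L^4$-solution on $(0,T)$ with initial value $z_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: Contraction.} Let $I=(0,T)$ with $T\le1$. The set
\[
\mathcal B=\{z=(u,d):d\in L^4(\Omega_T),\ \|z^\sharp\|_{L^4(\Omega_T)}\le\epsilon\}
\]
is complete for the metric $[z-z']_I$, by Fatou's lemma. For $z\in\mathcal B$, let $\Phi(z)\in\Ee(I)$ solve the linear problem with data $z_0$ and right side $\widetilde N(z)$. By \eqref{upper}, \eqref{lower} and \eqref{nonlinear},
\[
\|\Phi(z)^\sharp\|_{L^4(\Omega_T)}\le\|(e^{-t\Aa}z_0)^\sharp\|_{L^4(\Omega_T)}+C\epsilon^2,\qquad[\Phi(z)-\Phi(z')]_I\le C\epsilon\,[z-z']_I.
\]
Fix $\epsilon\le1$ with $C\epsilon\le\frac12$. Since $(e^{-t\Aa}z_0)^\sharp\in L^4(\Omega\times(0,1))$, its norm in $L^4(\Omega_T)$ is at most $\epsilon/2$ for small $T$. Then $\Phi$ is a contraction of $\mathcal B$. Its fixed point $z\in\Ee(I)$ solves $z_t+\Aa z=\widetilde N(z)$.

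\emph{Step 2: The constraint.} Let $q=|d|^2-1$. Since $d\in L^\infty(I;L^8)$ and $\nabla d\in L^4(\Omega_T)$, we have $qd\in L^2(I;\Wbf)$. Test the equation for $d$ with $qd$. The transport term is $\frac12\int q\,u\cdot\nabla q=0$, and $|\Pi(d)\cdot d-1|\le|q|$. Hence
\[
\frac14\frac d{dt}\|q\|_2^2+\frac12\|\nabla q\|_2^2=\int_\Omega|\nabla d|^2q\,(\Pi(d)\cdot d-1)\le\|\nabla d\|_4^2\|q\|_4^2.
\]
By \eqref{KL}, the right side is at most $\frac12\|\nabla q\|_2^2+C(1+\|\nabla d\|_4^4)\|q\|_2^2$. Since $q(0)=0$, Gronwall's inequality gives $q=0$. So $|d|=1$ and $\widetilde N(z)=N(z)$.
\end{proof}

\section{Energy estimates}

Write $E(t)=\|z^\sharp(t)\|_2^2$.

\begin{lemma}[Global energy]\label{lem:energy}
An $L^4$-solution on $(0,T)$ satisfies
\begin{equation}\label{energy}
E(t)+\int_0^t\big(4\|\DD u\|_2^2+2\|\tau(d)\|_2^2\big)=E(0),\qquad\int_{\Omega_T}|u|^4\lesssim(1+T)E(0)^2.
\end{equation}
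\end{lemma}

\begin{proof}
The solution is smooth for $t>0$ and continuous in $Z_1$ at $t=0$. Test the two equations with $u$ and $-\Delta d$. Using \eqref{force}, $\tau(d)\cdot d=0$, and $d_t\cdot\partial_nd=0$ on $\partial\Omega$, we get
\[
\frac12\frac d{dt}\|u\|_2^2+2\|\DD u\|_2^2=-\int_\Omega(u\cdot\nabla d)\cdot\Delta d,\qquad\frac12\frac d{dt}\|\nabla d\|_2^2+\|\tau(d)\|_2^2=\int_\Omega(u\cdot\nabla d)\cdot\Delta d.
\]
Adding these gives the identity. The bound on $u$ follows from it and \eqref{KL}.
\end{proof}

Let $x_m\in\overline\Omega$, $r_m\to0$ and $\Omega_m=(\Omega-x_m)/r_m$. Along a subsequence, $\Omega_m$ converges to $D=\RR^2$ if $\dist(x_m,\partial\Omega)/r_m\to\infty$, and to a half plane $D$ if this ratio is bounded. In the second case we flatten $\partial\Omega_m$ by diffeomorphisms that tend to the identity in $C^\infty_{\rm loc}$. Convergence on $\overline D$ is understood after this change of variables.

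A \emph{bubble} is a nonconstant map $\omega\in H^2_{\rm loc}(\overline D,\Sph)$ of finite energy with $\tau(\omega)=0$, which satisfies $\eqref{PFB}_2$ on $\partial D$ if $D$ is a half plane. Every bubble satisfies
\begin{equation}\label{gap}
\int_D|\nabla\omega|^2\ge4\pi.
\end{equation}
Indeed, if $D$ is a half plane, reflect $\omega_1,\omega_2$ evenly and $\omega_3$ oddly. In both cases we obtain an $H^2_{\rm loc}$, hence smooth, harmonic map on $\RR^2$ of finite energy. Such a map extends to a smooth harmonic map $\Sph\to\Sph$ \cite[Theorem 3.6]{SU}. The extension is holomorphic or antiholomorphic \cite{EW}, so its energy is $8\pi|\deg|\ge8\pi$.

\begin{lemma}[Coercivity below $4\pi$]\label{lem:coercive}
Given $E,r>0$ and $\theta<4\pi$, there is $C$ such that
\[
\|\nabla d\|_4^4\le C\big(1+\|\tau(d)\|_2^2\big)
\]
for all $d\in\Jbf\cap D(B)$ with $\|\nabla d\|_2^2\le E$ and $\max_{x\in\overline\Omega}\int_{\Omega\cap B_r(x)}|\nabla d|^2\le\theta$.
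\end{lemma}

\begin{proof}
Otherwise there are such maps $d_m$ with $r_m^{-2}:=\|\nabla d_m\|_4^4\ge m(1+\|\tau(d_m)\|_2^2)$. On $\Omega/r_m$, the maps $e_m(y)=d_m(r_my)$ satisfy
\[
\|\nabla e_m\|_2^2\le E,\qquad\|\nabla e_m\|_4=1,\qquad\|\tau(e_m)\|_2^2\le1/m.
\]
So $\|\Delta e_m\|_2\le2$, and $\|\nabla e_m\|_{H^1}\le C$ by Remark \ref{rem:dilation}. Apply Ladyzhenskaya's inequality to $\eta_j\nabla e_m$, where the $\eta_j$ are cutoffs for the squares of a fixed grid, with supports of diameter less than $1$. Summing over $j$ gives
\[
1=\|\nabla e_m\|_4^4\le C\|\nabla e_m\|_{H^1}^2\sup_{y\in\Omega/r_m}\int_{B_1(y)\cap\Omega/r_m}|\nabla e_m|^2.
\]
Hence, after a translation, $e_m$ has energy at least some $c>0$ in $B_1(0)$. A subsequence converges weakly in $H^2_{\rm loc}(\overline D)$. By Rellich's theorem and the compactness of traces, the limit is a bubble. Its energy is at most $\theta$, because $Rr_m<r$ for each fixed $R$ and large $m$. This contradicts \eqref{gap}.
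\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
Let $T<\infty$, and let $z$ be an $L^4$-solution on $(0,T')$ for every $T'<T$. If $z^\sharp\notin L^4(\Omega_T)$, then \eqref{conc} holds.
\end{lemma}

\begin{proof}
By \eqref{energy}, the function $H=1+\|\tau(d)\|_2^2+\|u\|_4^4$ is integrable on $(0,T)$. In particular $\nabla d\notin L^4(\Omega_T)$. Fix $r>0$, $\theta<4\pi$, and $\eta\in C_0^\infty(B_r(0),[0,1])$ with $\eta=1$ on $B_{r/2}(0)$. The function
\[
\mu(t)=\max_{x\in\overline\Omega}\int_\Omega\eta(y-x)|\nabla d(y,t)|^2\,dy
\]
is locally Lipschitz on $(0,T)$. For each translate of $\eta$ we have $\frac d{dt}\int\eta|\nabla d|^2=-2\int d_t\cdot(\eta\Delta d+\nabla\eta\cdot\nabla d)$. Since $d_t=\tau(d)-u\cdot\nabla d$ and $\Delta d=\tau(d)-|\nabla d|^2d$, it follows that
\[
|\mu'|\le C\big(H+\|\nabla d\|_4^4\big)\quad\text{a.e.}
\]
At times when $\mu<\theta$, Lemma \ref{lem:coercive} gives $\|\nabla d\|_4^4\le CH$. So $\min(\mu,\theta)$ has an integrable derivative, and therefore has a limit as $t\nearrow T$. If this limit were less than $\theta$, then $\|\nabla d\|_4^4\le CH$ for all $t$ near $T$, contrary to $\nabla d\notin L^4(\Omega_T)$. Thus $\liminf_{t\nearrow T}\mu(t)\ge\theta$. Now let $\theta\to4\pi$.
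\end{proof}

\section{Global weak solution and proof of Theorem \ref{ThmB}}

\begin{proof}[Proof of Theorem \ref{ThmB}]
\emph{Step 1: Construction.} By Theorem \ref{thm:local} and Lemma \ref{lem:stability}, there is a maximal $T_1\in(0,\infty]$ such that an $L^4$-solution $z$ exists on $(0,T)$ for all $T<T_1$. Suppose that $T_1<\infty$. Then $z^\sharp\notin L^4(\Omega_{T_1})$, since otherwise $z\in C([0,T_1];Z_1)$ and Theorem \ref{thm:local} would extend it. By Lemma \ref{lem:conc}, \eqref{conc} holds at $T_1$.

By \eqref{energy}, $z$ is bounded in $Z_1$ and the integrands in Definition \ref{def} are integrable up to $T_1$. So $z(t)$ converges weakly in $Z_1$, as $t\nearrow T_1$, to some $z(T_1)\in\Lbf\times\Jbf$. By \eqref{conc}, there are $s_k\nearrow T_1$ and $y_k\to y_0$ with $\int_{\Omega\cap B_{1/k}(y_k)}|\nabla d(s_k)|^2\ge4\pi-1/k$. For every $r>0$, lower semicontinuity gives
\[
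\int_{\Omega\setminus B_r(y_0)}|z^\sharp(T_1)|^2\le\lim_{t\nearrow T_1}E(t)-4\pi.
\]
Hence $E(T_1)\le\lim_{t\nearrow T_1}E(t)-4\pi$.

Restart from $z(T_1)$ and repeat. Each restart costs at least $4\pi$ of energy, so $T_{L+1}=\infty$ for some $L\le E_0/4\pi$. The resulting $z$ is weakly continuous in $Z_1$. The identities of Definition \ref{def} add over the intervals $[T_i,T_{i+1}]$, so $z$ is a global weak solution. It satisfies $E(t)\le E_0$ and $\int_0^\infty\|\DD u\|_2^2\le E_0/4$, and Theorem \ref{ThmA} gives (1).

If $\varphi\in\Rr$, then $\nabla\varphi$ is antisymmetric while $G(z)$ is symmetric, so $\int u\cdot\varphi$ is constant in time. Thus $u-u_*$ is orthogonal to $\Rr=\ker A$. Since $A$ has discrete spectrum, $\|u-u_*\|_{H^1}\lesssim\|\DD u\|_2$, and so $u-u_*\in L^2(0,\infty;\Hbf)$.

If $T>0$ is not one of the $T_i$, then $z^\sharp$ is bounded near $T$. So \eqref{conc} fails for small $r$, even with the integrand $|u|^2+|\nabla d|^2$. This proves the first part of (3).

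\emph{Step 2: Uniqueness.} The solution $z$ belongs to the class in (2). Let $z'$ be another solution in this class. It is locally bounded in time with values in $Z_1$, hence weakly continuous by Definition \ref{def}. Suppose that $t_*=\sup\{t:z=z'\text{ on }[0,t]\}$ is finite. Then $z(t_*)=z'(t_*)$. By \eqref{H2L4}, both are $L^4$-solutions on some interval $(t_*,t_*+\delta)$. They agree there by Lemma \ref{lem:stability}, which is a contradiction.

\emph{Step 3: Blow-up analysis.} Let $1\le i\le L$ and fix $s\in(T_{i-1},T_i)$. Choose a maximum point $(x_m,t_m)$ of $|z^\sharp|$ on $\overline\Omega\times[s,T_i-1/m]$, and put $r_m=1/|z^\sharp(x_m,t_m)|$. Since $z^\sharp\notin L^4(\Omega\times(s,T_i))$, along a subsequence we have $r_m\searrow0$, $t_m\nearrow T_i$, $x_m\to x_0$ and $\Omega_m\to D$.

Fix $R>0$. For large $m$, the rescaled pair $z_m=(u_m,d_m)$ is a solution on $\Omega_m\times[-R,0]$ with
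\[
|z_m^\sharp|\le1=|z_m^\sharp(0,0)|,\qquad\|z_m^\sharp\|_4^4\le\|z_m^\sharp\|_2^2\le E_0.
\]
The equations give $\|\partial_tz_m\|_{Z_0}\lesssim\|\DD u_m\|_2+\|\tau(d_m)\|_2+\|z_m^\sharp\|_4^2$. The right side is bounded in $L^2(-R,0)$, because the energy identity is scale invariant. By Lemma \ref{lem:smoothing}, a diagonal subsequence converges in $C^\infty_{\rm loc}(\overline D\times(-\infty,0])$ to some $(u_\infty,\omega)$. By \eqref{energy},
\[
\int_{-R}^0\int_{\Omega_m}|u_m|^4+|\tau(d_m)|^2=\int_{t_m-Rr_m^2}^{t_m}\int_\Omega|u|^4+|\tau(d)|^2\longrightarrow0.
\]
So $u_\infty=0$ and $\tau(\omega)=0$, and the equation then gives $\omega_t=0$. Also $|\nabla\omega(0)|=1$, $\int_D|\nabla\omega|^2\le E_0$, and $\eqref{PFB}_2$ passes to the limit. This completes (3).

\emph{Step 4: Integrability of derivatives.} Let $T_i<T<T_{i+1}$. The assertion on $d$ in (4) holds because $z\in\Ee(T_i,T)$. By \eqref{force}, $v$ solves the Stokes problem with $v(T_i)=0$ and force $f(z)$, and
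\[
|f(z)|\lesssim|z^\sharp|\,|\nabla z^\sharp|\in L^{4/3}(\Omega\times(T_i,T)).
\]
We use the following case of maximal regularity \cite[Section 2]{BKP}. For $f\in L^{4/3}(\Omega\times(T_i,T))$, the problem $w_t-\Delta w+\nabla Q=f$, $\nabla\cdot w=0$, $w(T_i)=0$, with the boundary condition $\eqref{PFB}_1$, has a solution with $w,w_t,\nabla^2w,\nabla Q\in L^{4/3}(\Omega\times(T_i,T))$. Testing with the eigenfunctions of $A$ shows that $w=v$, which proves (4).
\end{proof}

\end{document}
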